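# Removing storage from generalized flows over time by sorting prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chen, Gao, Jiang, Ma and Yang recently proved that optimal generalized flows over time need no storage at intermediate nodes. We give a one-page proof of a stronger statement: every flow can be replaced by a storage-free flow that sends the same total amount through every arc. The proof takes a separating hyperplane and sorts its coefficients in time. It allows cycles of zero transit time, and it covers minimum-cost flows, which those authors left open. We then deduce their simple-path theorem. Two appendices give shorter proofs of their approximation scheme and of their NP-hardness theorem for maximum flows.

## 1. Introduction

### The model

We use the model of Groß and Skutella [6], as formulated in [1]. Let $(V,A)$ be a finite directed graph. It has a source $s$ with no entering arcs and a sink $d\ne s$ with no leaving arcs. The nodes of $I=V\setminus\{s,d\}$ are *intermediate*. Each arc $a$ has a finite capacity $u_a>0$, a gain $\gamma_a>0$ and an integer transit time $\tau_a\ge0$. The horizon is an integer $T\ge1$. The network is *lossy* if all gains are at most $1$.

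A *schedule* $f$ assigns to each arc $a$ a measurable rate $f_a:\mathbb R\to[0,u_a]$ that vanishes outside $[0,T-\tau_a)$. The *net inflow* and the *inventory* at $v\in I$ are

$$
e^f_v(t)=\sum_{a\text{ entering }v}\gamma_af_a(t-\tau_a)-\sum_{a\text{ leaving }v}f_a(t),
\qquad
B^f_v(t)=\int_0^te^f_v(\theta)\,d\theta .
$$

A schedule is a *flow* if $B^f_v(t)\ge0$ and $B^f_v(T)=0$ for all $v\in I$ and $t\in[0,T]$. A flow is *storage-free* if all these inventories are zero.

The *total* of arc $a$ is $|f_a|=\int f_a$. The *supply* of $f$ is the sum of $|f_a|$ over arcs leaving $s$. Its *value* is the sum of $\gamma_a|f_a|$ over arcs entering $d$.

The generalized maximum flow over time problem (GMFP) maximizes the value. The optimal generalized flow over time problem (OGFP) minimizes the supply among flows of a prescribed value $b$.

### What was known

For unit gains, Ford and Fulkerson [4] showed that maximum flows over time need no storage. Fleischer and Skutella [2, 3] proved the same for minimum-cost flows over time, by comparing a flow with a time shift of itself. Chen et al. extended that method to arbitrary gains and obtained their main theorem.

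> **Theorem** ([1, Theorem 4.2]). If no cycle has zero transit time, then every feasible OGFP instance has a storage-free optimal solution.

To my knowledge, theirs is the only earlier proof for networks with gains. It selects an optimal flow by two further nested minimizations and builds a comparison graph between this flow and a shifted copy. It shows that the relevant part of that graph is acyclic, with three cases according to the gain of a cycle. It then reroutes flow along a path and its translate. The argument is run a second time to control the sum of the arc totals [1, Corollary 4.3].

### What is new

**Theorem 1.** *In any network, for every flow $f$ there is a storage-free flow $y$ with $|y_a|=|f_a|$ for every arc $a$. The rates of $y$ can be taken constant on each interval $[t,t+1)$, $t\in\mathbb Z$.*

**Corollary 2.** *Consider minimizing a continuous function of the arc totals, over the flows whose vector of totals lies in a given closed set. If this problem is feasible, it has a storage-free optimal solution. In particular, this holds for:*

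1. *the OGFP and the GMFP;*
2. *minimizing $\sum_a|f_a|$ over the optimal OGFP solutions;*
3. *minimizing $\sum_ac_a|f_a|$ over the flows of value $b$, for arbitrary real costs $c_a$.*

Items 1 and 2 contain Theorem 4.2 and Corollary 4.3 of [1], without the assumption on cycles. The conclusion of [1] asks whether its structural results extend to generalized minimum-cost flows over time. Item 3 and Corollary 5 below answer this for linear, time-independent arc costs.

The idea of the proof is as follows. An obstruction to a storage-free flow is a system of prices $p_v(t)$, one for each node and time. If prices never rise, storing flow earns nothing, so the same prices also obstruct flows with storage. Sorting the prices at each node into decreasing order turns any obstruction into one of this kind.

Section 2 contains the whole proof. Its only outside ingredient is that a point outside a compact convex subset of $\mathbb R^N$ can be strictly separated from it by a hyperplane. It uses no residual networks, flow decompositions or extremal flows, and no case distinction on gains.

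## 2. Proof of the main theorem

Write $r_+=\max(r,0)$. For a real sequence $p=(p(0),\dots,p(T-1))$, let $p^\downarrow$ consist of the same numbers in nonincreasing order.

**Lemma 3.** *For real sequences $p,q$ of length $T$ and an integer $\tau\ge0$,*

$$
\sum_{0\le t<T-\tau}\bigl(q^\downarrow(t+\tau)-p^\downarrow(t)\bigr)_+
\;\le\;
\sum_{0\le t<T-\tau}\bigl(q(t+\tau)-p(t)\bigr)_+ .
$$

*Proof.* The right side equals $\int_{\mathbb R}N(z)\,dz$, where $N(z)$ counts the indices $0\le t<T-\tau$ with $p(t)\le z<q(t+\tau)$. It suffices to show that sorting does not increase $N(z)$.

Suppose that exactly $\alpha$ entries of $p$ and $\beta$ entries of $q$ exceed $z$. At least $\beta-\tau$ indices $t$ satisfy $q(t+\tau)>z$, and at most $\alpha$ of them satisfy $p(t)>z$. Hence $N(z)\ge(\beta-\tau-\alpha)_+$. After sorting, the counted indices are exactly those with $\alpha\le t<\beta-\tau$, and there are $(\beta-\tau-\alpha)_+$ of them. ∎

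For $\tau=0$ this is a classical rearrangement inequality, and counting level sets is a standard way to prove it; see [8] and [7, Chapter 3]. The expression $(\beta-\tau-\alpha)_+$ is familiar from the cuts over time of Ford and Fulkerson [4].

**Proof of Theorem 1.** Let $K$ be the set of *step schedules*, meaning those that are constant on each interval $[t,t+1)$, $t\in\mathbb Z$. It is a finite-dimensional box, with coordinates $y_a(t)\in[0,u_a]$ for integers $0\le t<T-\tau_a$.

Average $f$ over each unit interval to obtain $x\in K$. This preserves the arc totals. Since transit times are integers, it also preserves the inventories at integer times. The inventories of $x$ are linear in between, so $x$ is a flow. For the rest of the proof, $t$ is an integer.

*Step 1: separate.* The linear map

$$
y\longmapsto\Bigl(\bigl(e^y_v(t)\bigr)_{v\in I,\ 0\le t<T},\ \bigl(|y_a|\bigr)_{a\in A}\Bigr)
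$$

sends $K$ onto a compact convex set. We must show that this set contains the point $\bigl(0,(|x_a|)_{a\in A}\bigr)$. Suppose it does not. A separating hyperplane then gives real numbers $p_v(t)$ and $c_a$ such that

$$
\max_{y\in K}L(p,y)<\sum_ac_a|x_a|,
\qquad\text{where}\quad
L(p,y)=\sum_{v\in I}\sum_{t=0}^{T-1}p_v(t)\,e^y_v(t)+\sum_ac_a|y_a| .
\tag{1}
$$

The numbers $c_a$ stay fixed from now on.

*Step 2: sort.* Put $p_s=p_d=0$. For an arc $a=(v,w)$, the coefficient of $y_a(t)$ in $L(p,y)$ is $c_a+\gamma_ap_w(t+\tau_a)-p_v(t)$. Maximizing each coordinate separately gives, for any prices $p$,

$$
\max_{y\in K}L(p,y)=\sum_{a=(v,w)}u_a\sum_{0\le t<T-\tau_a}\bigl(c_a+\gamma_ap_w(t+\tau_a)-p_v(t)\bigr)_+ .
$$

Let $p^\downarrow$ be obtained by sorting each sequence $p_v$. Since $\gamma_a>0$, we have $(c_a+\gamma_ap_w)^\downarrow=c_a+\gamma_ap_w^\downarrow$. Applying Lemma 3 to each arc, with the sequences $p_v$ and $c_a+\gamma_ap_w$, gives

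$$
\max_{y\in K}L(p^\downarrow,y)\le\max_{y\in K}L(p,y).
\tag{2}
$$

*Step 3: sum by parts.* For $v\in I$ we have $e^x_v(t)=B^x_v(t+1)-B^x_v(t)$ and $B^x_v(0)=B^x_v(T)=0$. Therefore

$$
\sum_{t=0}^{T-1}p^\downarrow_v(t)\,e^x_v(t)
=\sum_{t=1}^{T-1}\bigl(p^\downarrow_v(t-1)-p^\downarrow_v(t)\bigr)B^x_v(t)\ \ge\ 0 .
$$

Thus $L(p^\downarrow,x)\ge\sum_ac_a|x_a|$. Since $x\in K$, this contradicts (1) and (2). ∎

**Proof of Corollary 2.** The storage-free step flows form a closed subset of the box $K$, so their vectors of totals form a compact set. By Theorem 1, this is also the set of vectors of totals of all flows. The objective attains its minimum on the nonempty compact intersection of this set with the given closed set. Supply, value and cost are linear functions of the totals, so items 1–3 are special cases. ∎

This completes the proof of the main theorem. The rest of the paper treats the companion results of [1].

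## 3. Simple paths in lossy networks

For a simple $s$–$d$ path $P$, let $\tau(P)$ be the sum of its transit times and $\gamma(P)$ the product of its gains. For $a\in P$, let $\tau(a|P)$ and $\gamma(a|P)$ be the same quantities for the part of $P$ before $a$. A *simple-path flow* is a flow of the form

$$
f_a(t)=\sum_{P\ni a}\gamma(a|P)\,f_P\bigl(t-\tau(a|P)\bigr),\qquad f_P\ge0 .
\tag{3}
$$

Such a flow is storage-free. Its supply is $\sum_P\int f_P$ and its value is $\sum_P\gamma(P)\int f_P$.

Call a storage-free step flow $y$ *minimal* if no storage-free step flow $y'$ of the same value has $|y'_a|\le|y_a|$ for all $a$, with strict inequality for some $a$. The next proof uses the idea of replacing a cycle by waiting, as in [1, Theorem 4.4].

**Proposition 4.** *In a lossy network, every minimal storage-free step flow $y$ is a simple-path flow. It is a sum of at most $|A|T$ pieces, each of which enters one path at a constant rate during one unit interval.*

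*Proof.* Let $H$ be the directed graph with an arc from $(v,t)$ to $(w,t+\tau_a)$ for each $a=(v,w)$ and integer $t$ with $y_a(t)>0$.

Suppose a nonempty walk in $H$ leads from $(v,t)$ to $(v,t')$. Then $t\le t'$, the walk meets only intermediate nodes, and its gain $g$ is at most $1$. Subtract from $y$ the schedule obtained by sending a sufficiently small amount $\eta>0$ into this walk. The result $z\in K$ has the same value as $y$ and a smaller sum of totals. The only changes in net inflow are $+\eta$ at $(v,t)$ and $-g\eta$ at $(v,t')$. So the inventories of $z$ are nonnegative, although they need not vanish at time $T$.

To remove the leftover, consider the schedules $z'\in K$ with $z'\le z$, the same value, and nonnegative inventories. By compactness, choose one with least $\sum_a|z'_a|$. Suppose that $B^{z'}_w(T)>0$ for some $w\in I$, and let $[\theta,\theta+1)$ be the last unit interval in which flow arrives at $w$. Then $B^{z'}_w\ge B^{z'}_w(T)>0$ on $[\theta+1,T]$. We can therefore slightly reduce a coordinate of $z'$ that arrives at $w$ in this interval. This lowers no other node's inventory and preserves the value, contradicting the choice of $z'$.

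Hence $z'$ is a flow. Theorem 1 turns it into a storage-free step flow with the same totals, which contradicts the minimality of $y$.

So no walk in $H$ visits a node of $V$ twice, and in particular $H$ is acyclic. Net inflows vanish at intermediate nodes, so every maximal nonempty path in $H$ runs from a copy of $s$ to a copy of $d$. Subtract as much flow as possible along such a path. This keeps the net inflows zero and deletes an arc of $H$. After at most $|A|T$ repetitions nothing is left. ∎

**Corollary 5.** *In a lossy network, for every flow $f$ there is a simple-path flow $y$ of the same value with $|y_a|\le|f_a|$ for all $a$.*

*Proof.* Consider the storage-free step flows with the value of $f$ and with totals at most those of $f$. They form a compact set, which is nonempty by Theorem 1. A member with least sum of totals is minimal, so Proposition 4 applies. ∎

Applied to the optima in Corollary 2, this gives Theorem 4.4 and Corollary 4.5 of [1]. It also shows that in lossy networks with nonnegative arc costs, some minimum-cost flow is a simple-path flow.

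## Appendix A. The approximation scheme

We use the time condensation and smoothing method of Fleischer and Skutella [3]. The proof in [1] rounds transit times up and smooths twice. We round them down and smooth once. Rounding down can create cycles of zero transit time, which Theorem 1 and Proposition 4 allow.

All data are now rational and encoded in binary. The definition of a flow applies unchanged to non-integer transit times and horizons.

**Theorem 6** ([1, Theorem 5.1]). *Suppose we are given a feasible lossy OGFP instance with demand $b$ and optimum $S^*$, and a number $0<\varepsilon\le1$. In time polynomial in the input size and $1/\varepsilon$, one can compute a storage-free flow with value $b$, supply at most $S^*$ and horizon $(1+\varepsilon)T$.*

*Proof.* Put

$$
n=|V|,\qquad k=\lceil3/\varepsilon\rceil,\qquad\delta=1/k,\qquad W=\delta T,\qquad\Delta=\delta W/n .
$$

Let $\mathcal N'$ be the network with transit times $\tau'_a=\Delta\lfloor\tau_a/\Delta\rfloor$ and horizon $T'=(1+\delta)T$. With $\Delta$ as the time unit, $\mathcal N'$ has integer transit times and horizon $nk(k+1)$.

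*Solving the rounded problem.* Let $f$ be an optimal flow. The rates $f_a(t/(1+\delta))$ form a flow for the transit times $(1+\delta)\tau_a$ and horizon $T'$. It has value $(1+\delta)b$ and supply $(1+\delta)S^*$. Shortening transit times only makes arrivals earlier, so it is also a flow in $\mathcal N'$.

Among the storage-free step flows in $\mathcal N'$ of value $(1+\delta)b$, minimize first the supply and then the sum of totals. These are two linear programs of polynomial size. By Theorem 1, the resulting flow $g$ exists and has supply at most $(1+\delta)S^*$. It is minimal, so Proposition 4 gives its path rates $g_P$.

This decomposition takes polynomial time. Each piece exhausts an arc of $H$ that later pieces avoid. The amounts therefore solve a triangular linear system whose nonzero coefficients are products of at most $n$ gains, so they have polynomial bit length.

*Returning to the original network.* Define $h$ by (3), using the original transit times and the path rates

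$$
h_P(t)=\frac1{(1+\delta)W}\int_{t-W}^tg_P(\theta)\,d\theta .
$$

These rates are piecewise linear with polynomially many rational breakpoints. Since $\int h_P=\frac1{1+\delta}\int g_P$, the value of $h$ is $b$ and its supply is at most $S^*$.

Each path is simple, so $0\le\tau(a|P)-\tau'(a|P)\le n\Delta=\delta W$. Hence

$$
h_P\bigl(t-\tau(a|P)\bigr)\le\frac1{(1+\delta)W}\int_{t-(1+\delta)W}^{t}g_P\bigl(\theta-\tau'(a|P)\bigr)\,d\theta .
$$

Multiply by $\gamma(a|P)$ and sum over $P\ni a$. This bounds $h_a(t)$ by an average of $g_a$, so $h_a(t)\le u_a$.

Finally, $\tau(P)-\tau'(P)\le\delta W$, so all flow arrives by time $T'+W+\delta W=(1+\delta)^2T\le(1+\varepsilon)T$. ∎

## Appendix B. NP-hardness

We keep the graph used in [1] and change its numbers. The reduction in [1] encodes exact cover by products of primes and approximates their logarithms. With gains close to $1$, products behave like sums, so we can reduce directly from Subset Sum. The two hardness results of [1] for temporally repeated flows are not treated here.

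**Theorem 7** ([1, Theorem 3.3]). *The GMFP is NP-hard under binary encoding, even on acyclic lossy two-terminal series-parallel networks with unit capacities.*

*Proof.* An instance of Subset Sum consists of positive integers $w_1,\dots,w_N$ and $M\le\sum_iw_i$. It is NP-complete to decide whether some set $J$ has $w(J):=\sum_{i\in J}w_i=M$ [5]. Put

$$
\pi(J)=\prod_{i\in J}\Bigl(1+\frac{w_i}{M^2}\Bigr),\qquad Q=\pi(\{1,\dots,N\}),\qquad\rho=\frac{M^2}{M^2-M+1}.
$$

We have $1+x\le e^x$ for all $x$, and $e^x\le1/(1-x)$ for $x<1$. Also $(M+1)(M^2-M+1)>M^3$. Therefore

$$
w(J)\le M-1\ \Rightarrow\ \pi(J)\le e^{(M-1)/M^2}\le\rho,
\qquad
w(J)\ge M\ \Rightarrow\ \pi(J)\ge1+\tfrac1M>\rho .
\tag{4}
$$

In particular $Q>\rho$. Take horizon $T=M+1$, unit capacities, and the following arcs, labelled by (transit time, gain):

- an arc from $s$ to a node $r$, labelled $(0,1)$;
- a bypass arc from $r$ to $d$, labelled $(0,\rho/Q)$;
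- a chain from $r$ to $d$ of $N$ pairs of parallel arcs, the $i$th pair labelled $(w_i,1)$ and $\bigl(0,(1+w_i/M^2)^{-1}\bigr)$.

Parallel arcs may be subdivided if a simple graph is wanted. The network has the required form and polynomial encoding length. The path $P_J$ that takes the slow arc exactly for $i\in J$ has transit time $w(J)$ and gain $\pi(J)/Q$.

Suppose no $J$ has $w(J)=M$. By (4), every $s$–$d$ path of transit time less than $T$ has gain at most $\rho/Q$. The supply of any flow is at most $T$. By Corollary 5, every flow therefore has value at most $T\rho/Q$.

Suppose instead that $w(J)=M$. Send flow at rate $1$ into $P_J$ during $[0,1)$, and through the bypass during $[1,T)$. This respects the capacities and the horizon. By (4), its value is at least $(1+1/M+M\rho)/Q$, which exceeds $T\rho/Q$.

So the optimum reaches the threshold $(1+1/M+M\rho)/Q$ exactly when the Subset Sum instance is solvable. ∎
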